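\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keypoint}{Key point}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thepart}{\Roman{part}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mult}{mult}
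\DeclareMathOperator{\prdiv}{div}
\newcommand{\NEbar}{\overline{\mathit{NE}}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}\mathit{om}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[The relative MMP by reduction to complex varieties]{The relative minimal
model program in equal\\ characteristic zero by reduction to complex varieties}
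\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lyu and Murayama on the minimal model
program with scaling over excellent algebraic spaces, formal schemes, and complex
and non-Archimedean analytic spaces of equal characteristic zero. By Popescu's
theorem, a log resolution over a power series ring is a transversal slice of a
regular base change of a smooth complex variety. We run the minimal model program
on that variety and restrict it to the slice. This shows that adjoint rings of the
slice are integral over the images of adjoint rings of the variety, and hence are
finitely generated. No vanishing theorem, Bertini theorem, or induction on
dimension is needed outside the category of complex varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

For complex quasi-projective varieties, the minimal model program (MMP) with
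scaling is due to Birkar, Cascini, Hacon, and M\textsuperscript{c}Kernan
\cite{BCHM10}. It was carried over to algebraic spaces of finite type by
Villalobos-Paz \cite{VP}, and to projective morphisms of complex analytic spaces
by Fujino \cite{Fuj} and by Das, Hacon, and P\u{a}un \cite{DHP24}. Lyu and
Murayama \cite[Theorem A]{LM} then proved a theorem that also covers excellent
schemes, formal schemes, and non-Archimedean spaces. They did so by rebuilding the
finite generation argument of Cascini and Lazi\'c \cite{CL12} over an excellent
base.

Our purpose is to show that their theorem follows quickly from the case of complex
varieties. In the statement, an \textsl{affinoid subdomain} of $Z$ is an affine
scheme \'etale over $Z$ in case (0), an affine open in case (I), and an open
$\Spa(R,R^+)$ with $R$ a $k$-affinoid algebra in case (IV). We call $X$
\textsl{$\QQ$-factorial over $Z$} if the algebraization of $\pi^{-1}(U)$ is
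$\QQ$-factorial for every affinoid subdomain $U$.

\begin{alphthm}[Lyu--Murayama]\label{thm:A}
Let $\pi\colon X\to Z$ be a locally projective morphism of integral spaces, with
$X$ normal, in one of these categories:
\begin{enumerate}
\item[\textup{(0)}] excellent Noetherian algebraic spaces over $\QQ$ that have
dualizing complexes;
\item[\textup{(I)}] quasi-excellent Noetherian formal schemes over $\QQ$ that have
$c$-dualizing complexes;
\item[\textup{(II)}] semianalytic germs of complex analytic spaces;
\item[\textup{(III)}] Berkovich spaces over a complete non-Archimedean field $k$
of characteristic zero;
\item[\textup{(III$'$)}] rigid analytic spaces over such a field, non-trivially
valued;
\item[\textup{(IV)}] adic spaces locally of weakly finite type over such a field,
non-trivially valued.
\end{enumerate}
Let $K_X$ be the canonical divisor determined by a dualizing complex on $Z$.
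Assume that $X$ is $\QQ$-factorial over $Z$, or just $\QQ$-factorial in case
\textup{(0)}. Let $\Delta$ be a $\QQ$-divisor with $(X,\Delta)$ klt, and let $A$
be a $\pi$-ample $\QQ$-invertible sheaf. Then the $(K_X+\Delta)$-MMP over $Z$ with
scaling of $A$ exists, and the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $U$ be an affinoid subdomain over which $cK_X+\Delta$ is $\pi$-big for
some rational $c\le1$. Over $U$, the program stops after finitely many flips and
divisorial contractions.
\item If $Z$ has an affinoid covering by subdomains $U_j$ as in \textup{(1)}, the
program produces a rational or meromorphic map
$(X,\Delta)\dashrightarrow(X_m,\Delta_m)$ over $Z$. Over $U_j$, the space $X_m$ is
the analytification of a minimal model if $K_X+\Delta$ is $\pi$-pseudoeffective
there, and of a Mori fibration otherwise.
\item If $K_X+\Delta$ is $\pi$-pseudoeffective over no affinoid subdomain, the
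program produces such a map, and $X_m$ is the analytification of a Mori fibration
over every affinoid subdomain.
\end{enumerate}
\end{alphthm}

In \cite{LM} it is also assumed that $K_X+\Delta+A$ is $\pi$-nef. This says that
the first scaling threshold is at most $1$, and we will not need it.

The program has two forms in \cite{LM}, and we construct both. Over an affinoid,
or over all of $Z$ in case (0), one contracts extremal rays as in \cite{BCHM10}.
The models are then $\QQ$-factorial and Mori fibrations have relative Picard
number one (Theorem \ref{thm:mmp}). Rays cannot in general be chosen compatibly
over different affinoids. Globally one therefore follows \cite{Kol21,VP,EH} and
contracts extremal faces. In this form, existence of the program means existence
of its \textsl{outputs}: for each $r$ above the pseudoeffective threshold, the
ample model of $K_X+\Delta+(r-\varepsilon)A$, where $\varepsilon>0$ is small
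locally on $Z$. Outputs need not be $\QQ$-factorial, and a Mori fibration on an
output may contract a face. Proposition \ref{prop:outputs} relates the two forms.

\subsection*{Finite generation of adjoint rings}
The main step, here as in \cite{LM}, is the following.

\begin{alphthm}[cf.\ {\cite[Theorem B]{LM}}]\label{thm:B}
Let $R$ be an excellent $\QQ$-algebra with a dualizing complex, and let $X$ be a
normal integral projective $R$-scheme. For $1\le i\le n$, let $(X,\Delta_i)$ be a
klt pair with rational coefficients and let $A_i$ be an ample $\QQ$-Cartier
divisor. Then the $\NN^n$-graded section ring of the divisors $K_X+\Delta_i+A_i$
is a finitely generated $R$-algebra.
\end{alphthm}

\subsection*{Key points in the proof}
Theorem \ref{thm:B} reduces to the case of a simple normal crossings (snc) pair
over a power series ring $\Lambda$.

\begin{keypoint}
An snc pair over $\Lambda$ is cut out transversally, by functions on the base,
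from a regular base change of a complex snc pair.
\end{keypoint}

Indeed, Popescu's theorem gives $X=\cX\otimes_C\Lambda$, where $C$ is a smooth
$\CC$-algebra and $\cX$ is a smooth variety, and $C\to\Lambda$ factors through its
graph. Hacon and Wang \cite[Proposition 4.2]{HW} use the same device to replace a
klt analytic germ and its resolution by algebraic ones. The difficulty for us is
that $C\to\Lambda$ need not be flat, so neither sections nor flips obviously
commute with this base change.

\begin{keypoint}
Sections do not have to be lifted from $X$ to $\cX$. It is enough that they be
integral over sections that lift, and this can be checked one section at a time.
\end{keypoint}

Given a section $s$, we lower the boundary until $s$ vanishes on none of its
components, and we run an MMP on $\cX$. The section prevents this MMP from
modifying the generic points of $X$ and of its boundary. Adjunction then shows
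that the section ring of $X$ never changes. This adapts the argument of Hacon,
M\textsuperscript{c}Kernan, and Xu for the invariance of log plurigenera
\cite[\S4]{HMX13}; see also \cite[\S3]{HMX18}. Since we ask only for integrality,
we may normalize the transforms of $X$, and we do not have to control their
singularities.

\begin{keypoint}
The degrees of the generators of one section ring leave only finitely many
possibilities for the relevant parts of the nef cones along a sequence of flips.
\end{keypoint}

This gives the cone, contraction, and termination statements together. Deriving
the MMP from finite generation goes back to \cite{HK00,CL13,KKL16}. The cones we
use are the orbit cones of \cite{BH06}. To pass to the other categories we follow
the plan of \cite{LM}: we use GAGA, and we glue ample models as in \cite{EH}.

\subsection*{Comparison with the earlier proof}
The proof in \cite{LM}, the only earlier one that we know, rests on Murayama's
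vanishing theorem for $\QQ$-schemes \cite{Mur}. It then develops relative Bertini
theorems, the basepoint-free, rationality, and cone theorems, the lifting theorem
and the induction of \cite{CL12}, and GAGA for Grothendieck duality. We use none
of these, and no result of \cite{LM}. Our main inputs are Popescu's theorem,
resolution of singularities, and \cite{BCHM10} for complex varieties, which we do
not reprove. The proof in \cite{LM} also takes the complex case as input, through
\cite[Theorem B]{CL12}. We do not treat the results of \cite{LM} in positive or
mixed characteristic.

\subsection*{Outline}
Part \ref{part:prelim} states the algebraic results we quote and proves two lemmas
on section rings. Part \ref{part:fg} proves Theorem \ref{thm:B}. Part
\ref{part:mmp} runs the program over an algebraic space, and Part \ref{part:other}
completes the proof of Theorem \ref{thm:A}.

\section*{Notation and conventions}

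All rings contain $\QQ$. A morphism is \textsl{projective} if it is proper and has
a relatively ample invertible sheaf. A projective $f\colon X\to Y$ is a
\textsl{contraction} if $f_*\cO_X=\cO_Y$. The boundary of a klt pair is effective,
and $a(E,X,\Delta)$ denotes the discrepancy.

Let $\pi\colon X\to Z$ be projective, with $X$ normal and integral. We represent
$\QQ$-invertible sheaves by $\QQ$-Cartier divisors. Ampleness, semi-ampleness, and
nefness are relative to $Z$, and a \textsl{curve} is an integral projective curve
in a fiber of $\pi$. A divisor $L$ is \textsl{big} if it is big on the generic
fiber of $X\to\pi(X)$. For $Z$ affine, this means that $L$ is $\QQ$-linearly
equivalent to an ample divisor plus an effective one. It is
\textsl{pseudoeffective} if $L+H$ is big for all ample $\QQ$-divisors $H$.

A semi-ample $L$ is the pullback of an ample divisor under a contraction. This
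contraction depends only on the set of curves on which $L$ has degree zero: if $L$
and $L'$ have the same set, the target for $L+L'$ maps finitely, hence
isomorphically, to the targets for $L$ and $L'$.

The canonical sheaf $\omega_X=\cO_X(K_X)$ determined by a dualizing complex
$\omega_Z^\bullet$ is the lowest cohomology sheaf of $\pi^!\omega_Z^\bullet$. If
$X$ is closed in $\PP^N_Z$ and $\rho\colon\PP^N_Z\to Z$ is the projection, then
\begin{equation}\label{eq:omega}
\pi^!\omega_Z^\bullet=\RHom_{\PP^N_Z}\bigl(\cO_X,\,
\rho^*\omega_Z^\bullet\otimes\cO(-N-1)\bigr)[N].
\end{equation}

Let $\varphi\colon X\dashrightarrow Y$ be a birational map of normal spaces
projective over $Z$, such that $\varphi^{-1}$ contracts no divisor. Let
$p\colon W\to X$ and $q\colon W\to Y$ be the projections from its normalized
graph. For $L$ a $\QQ$-Cartier divisor, $\varphi$ is \textsl{$L$-nonpositive} if
$\varphi_*L$ is $\QQ$-Cartier and
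\[
p^*L=q^*\varphi_*L+N\quad\text{with }N\ge0.
\]
The divisor $N$ is $q$-exceptional and depends only on the $\QQ$-linear
equivalence class of $L$. Thus sufficiently divisible multiples of $L$ and
$\varphi_*L$ have the same sections, locally on $Z$. A composition of nonpositive
maps is nonpositive. If in addition $\varphi_*L$ is ample, we call $Y$ the
\textsl{ample model} of $L$. It is then $\Proj_Z$ of the section algebra of $L$,
so it is unique up to a unique isomorphism compatible with $\varphi$.

\part{Preliminaries}\label{part:prelim}

\section{Results from the literature}

\begin{theorem}[{\cite[Corollaries 1.1.9, 1.4.2, and 3.9.2]{BCHM10}}]\label{thm:bchm}
Let $\cX$ be a smooth complex variety, projective over an affine variety $T$.
Consider divisors of the form $\cD=K_\cX+\cB+\cA$, where $\cB$ is a $\QQ$-divisor
with snc support and coefficients in $[0,1)$, and $\cA$ is an ample $\QQ$-divisor.
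\begin{enumerate}
\item The multigraded section ring of finitely many such divisors is finitely
generated over $\cO(T)$.
\item For each such $\cD$ there is a finite sequence of $\cD$-flips and divisorial
contractions over $T$, ending with a model on which $\cD$ is semi-ample or which
has a $\cD$-negative Mori fibration.
\end{enumerate}
\end{theorem}

To match the statements in \cite{BCHM10}, replace the ample parts by general
effective divisors. The steps in (ii) are $\cD$-nonpositive \cite[Lemma
3.38]{KM98}.

\begin{theorem}[{\cite{Pop86}; \cite[Tag 07GC]{Stacks}}]\label{thm:popescu}
A regular local ring containing $\CC$ is a filtered colimit of smooth
$\CC$-algebras.
\end{theorem}

\begin{theorem}[{\cite{Tem08,Tem18}}]\label{thm:res}
Let $X$ be an integral excellent Noetherian $\QQ$-scheme and $V\subsetneq X$ a
closed subset. There are a projective birational morphism $f\colon X'\to X$ with
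$X'$ regular and an effective divisor $F$ on $X'$ such that $-F$ is $f$-ample, $f$
is an isomorphism away from $F$, and $F\cup f^{-1}(V)$ is an snc divisor.
\end{theorem}

Here $f$ is a composition of blowups, and $F$ is a positive combination of the
preimages of their centers.

\begin{definition}\label{def:terminal}
Let $\sum S_j$ be an snc divisor with prime components $S_j$ on a regular scheme.
A $\QQ$-divisor $B=\sum b_jS_j$ is a \textsl{terminal boundary} if $0\le b_j<1$
for all $j$, and $b_j+b_l<1$ whenever $j\ne l$ and $S_j\cap S_l\neq\emptyset$.
\end{definition}

This condition is convex, and it persists when coefficients are lowered toward
zero.

\begin{theorem}[{\cite[Corollary 2.11, Definition 4.2, and Proposition 4.5]{Kol13}}]
\label{thm:kollar}\leavevmode
\begin{enumerate}
\item Let $X$ be regular and excellent, and let $B$ be a $\QQ$-divisor with snc
support and coefficients less than $1$. All discrepancies of $(X,B)$ exceed $-1$.
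If $B$ is a terminal boundary, then $a(E,X,B)\ge0$ for every divisor $E$ over $X$
other than the components of $B$.
\item Let $\cY$ be normal, integral, and projective over an excellent regular
local ring. Let $S$ be a prime divisor with normalization $S^\nu$, and let
$\Theta\ge0$ be a $\QQ$-divisor not containing $S$ such that $K_\cY+S+\Theta$ is
$\QQ$-Cartier. The Poincar\'e residue gives
\[
(K_\cY+S+\Theta)|_{S^\nu}=K_{S^\nu}+\Diff(\Theta),
\]
where $\Diff(\Theta)$ is effective and equals $\Theta|_S$ where $\cY$ and $S$ are
regular.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapter IV, \S4]{Kle66}; \cite[Theorems 3.6 and 3.9]{Kee03}}]
\label{thm:kleiman}
For a projective morphism $X\to Z$ of Noetherian schemes, the space $N^1(X)$ of
$\RR$-invertible sheaves modulo numerical equivalence over $Z$ is
finite-dimensional. The ample classes form the interior of the nef cone $\Nef(X)$.
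\end{theorem}

The same holds when $Z$ is a Noetherian algebraic space, because numerical
triviality, nefness, and ampleness can be checked on an \'etale cover of $Z$. The
closed cone of curves $\NEbar(X)$ is the dual of $\Nef(X)$. Since ampleness is
open on the base, one gets the same cones from curves in closed fibers only.

\section{Section rings}

Let $R$ be an excellent ring and $X$ a normal integral projective $R$-scheme. For
Weil divisors $L_1,\dots,L_n$ and $u\in\RR^n$, put $L(u)=\sum u_iL_i$ and
\[
\Gamma(X;L_1,\dots,L_n)=\bigoplus_{u\in\NN^n}H^0\bigl(X,\cO_X(L(u))\bigr)
\subseteq K(X)[T_1,\dots,T_n].
\]
We use the same notation for invertible sheaves.

\begin{lemma}\label{lem:integral}
Let $\Gamma'\subseteq\Gamma$ be $R$-subalgebras of $K(X)[T_1,\dots,T_n]$, with
$\Gamma$ integral over $\Gamma'$. If one of them is finitely generated, so is the
other.
\end{lemma}

\begin{proof}
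The extension $\Frac\Gamma/\Frac\Gamma'$ is algebraic and lies in a finitely
generated extension, so it is finite. If $\Gamma'$ is finitely generated, it is
excellent. Its integral closure in $\Frac\Gamma$ is then a finite
$\Gamma'$-module, and so is the submodule $\Gamma$. The converse is the
Artin--Tate lemma.
\end{proof}

In particular, finite generation is unaffected by passing to positive multiples of
the $L_i$. It therefore makes sense for $\QQ$-divisors, either by clearing
denominators or by rounding down. It depends on each $L_i$ only up to $\QQ$-linear
equivalence and positive rational scaling.

\begin{lemma}[cf.\ \cite{Ono84}]\label{lem:local}
Let $\Gamma=\Gamma(X;L_1,\dots,L_n)$ with the $L_i$ invertible. If $\Gamma_\fp$ is
finitely generated over $R_\fp$ for every prime $\fp\subset R$, then $\Gamma$ is
finitely generated over $R$.
\end{lemma}

\begin{proof}
We may assume $R\subseteq\Gamma$. Note that $\Gamma$ is the ring of functions on a
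vector bundle $V$ over $X$, so it is a normal domain. Fix $\fp$, and choose a
finitely generated subalgebra $\Gamma'\subseteq\Gamma$ with
$\Gamma'_\fp=\Gamma_\fp$. After normalizing, we may assume $\Gamma'$ is normal.

Call a height one prime $\fq\subset\Gamma'$ \emph{bad} if some $h\in\Gamma$ has a
pole at $\fq$. A bad prime is not the image of a point of $V$, since $1/h$ would
vanish at that point. The image of $V\to\Spec\Gamma'$ contains a dense open set,
so there are finitely many bad primes. Each of them meets $R\setminus\fp$, because
$\Gamma\subseteq\Gamma'_\fp$. Choose $a\in R\setminus\fp$ lying in all of them.
Then $\Gamma[1/a]=\Gamma'[1/a]$ by normality. Thus $\Gamma$ is finitely generated
Zariski locally on $\Spec R$, which suffices.
\end{proof}

\part{Finite generation of adjoint rings}\label{part:fg}

We first prove Theorem \ref{thm:B} for terminal boundaries over a power series
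ring, and then reduce to that case.

\section{Approximation by complex varieties}

\begin{setup}\label{setup:formal}
Let $k$ be a field containing $\CC$, and let $\Lambda=k[[x_1,\dots,x_e]]$. Let $X$
be a regular integral projective $\Lambda$-scheme, $\sum S_j$ an snc divisor on
$X$, and $H_1,\dots,H_n$ ample invertible sheaves. Over a regular local ring, we
compute canonical sheaves using the ring itself as dualizing complex.
\end{setup}

\begin{proposition}[cf.\ {\cite[Proposition 4.2]{HW}}]\label{prop:approx}
In Setup \ref{setup:formal}, there are ring maps $C\to P\to\Lambda$ and a
projective $C$-scheme $\cX$ with $\cX_\Lambda=X$, such that the following hold.
\begin{enumerate}
\item $T=\Spec C$ and $\cX$ are smooth complex varieties. There are smooth
divisors $\cS_j$ on $\cX$ with snc sum, and ample invertible sheaves $\cH_i$, such
that $\cS_j$, $\cH_i$, and $\omega_\cX$ pull back to $S_j$, $H_i$, and $\omega_X$.
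\item $P$ is an excellent regular local ring and $C\to P$ is a regular
homomorphism. The scheme $\cX_P$ is regular and integral, and $\omega_\cX$ pulls
back to $\omega_{\cX_P}$.
\item $\Lambda=P/(t_1,\dots,t_d)$, where $t_1,\dots,t_d$ are part of a regular
system of parameters at every point of $X\subseteq\cX_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $X$ in $\PP^N_\Lambda$, with codimension $c$. Being regular, $X$ is locally
defined by $c$ equations. By Theorem \ref{thm:popescu} and \cite[IV, \S8]{EGA},
there is a smooth $\CC$-algebra $C\to\Lambda$ over which $X$ descends to a closed
subscheme $\cX\subseteq\PP^N_C$ locally defined by $c$ equations. We may assume
that the $H_i$ descend to ample sheaves $\cH_i$, and that the sheaves $\cO_X(S_j)$
descend along with their canonical sections. Let $\cS_j$ be the zero schemes of
the descended sections.

Let $o\in T$ be the image of the closed point of $\Spec\Lambda$. Every point
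$y\in\cX$ over $o$ is the image of a point $x\in X$. In $\cO_{\PP^N_C,y}$, take
the $c$ equations of $\cX$ together with lifts of equations of those $\cS_j$ that
contain $y$. Their images in $\cO_{\PP^N_\Lambda,x}$ are linearly independent
modulo $\fm_x^2$. Hence they are linearly independent modulo $\fm_y^2$. So along
the fiber over $o$, the scheme $\cX$ is smooth over $\CC$ of codimension $c$, and
the $\cS_j$ are smooth divisors with snc sum. By properness, this holds everywhere
after we shrink $T$ to a connected affine neighborhood of $o$. We may also assume
that $\omega_T$ is trivial, and we keep only the component of $\cX$ that receives
$X$.

Let $P$ be the localization of $C\otimes_\CC\Lambda$ at the kernel of
$C\otimes_\CC\Lambda\to\Lambda\to k$. It is essentially smooth over $\Lambda$,
hence excellent and regular. The map $C\to P$ is regular because $\CC\to\Lambda$
is. Thus $\cX_P$ is regular, of codimension $c$ in $\PP^N_P$. It is connected,
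since each component meets the closed fiber, which lies in $X$. The kernel of the
surjection $P\to\Lambda$ is generated by part $t_1,\dots,t_d$ of a regular system
of parameters of $P$. These $d$ functions cut out the regular scheme $X$, which
has codimension $d$ in $\cX_P$. This gives (iii).

Finally, each of $\omega_\cX$, $\omega_{\cX_P}$, and $\omega_X$ is $\cO(-N-1)$
twisted by the determinant of the normal bundle in projective space. These normal
bundles correspond under pullback, because the same $c$ equations give local bases
of their duals.
\end{proof}

\section{Restricting the minimal model program}

We keep the notation of Proposition \ref{prop:approx}. Let $\eta\in\cX_P$ be the
generic point of $X$. Fix a rational section $\vartheta$ of $\omega_{\cX_P}$ that
is a generator at $\eta$. On normal birational models of $\cX_P$, we take
$K=\prdiv(\vartheta)$. On normal birational models of $X$, we take $K$ to be the
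divisor of the residue of $\vartheta/(t_1\cdots t_d)$ at $\eta$. Then
$K_{\cX_P}|_X=K_X$.

\begin{lemma}\label{lem:adjunction}
Let $\cY$ be a normal projective $P$-scheme, and let $\cX_P\dashrightarrow\cY$ be
a birational map over $P$ that is a local isomorphism at $\eta$. Let $Y$ be the
normalization of the closure of $\eta$ in $\cY$. If $\Theta\ge0$ is a
$\QQ$-divisor on $\cY$ not containing $\eta$, and $K_\cY+\Theta$ is $\QQ$-Cartier,
then $(K_\cY+\Theta)|_Y=K_Y+\Theta_Y$ with $\Theta_Y\ge0$.
\end{lemma}

\begin{proof}
The subscheme $V(t_1,\dots,t_i)\subseteq\cY$ is regular at $\eta$. Let $\cY_i$ be
the normalization of its component through $\eta$, and let $K_i$ be the divisor on
$\cY_i$ of the residue of $\vartheta/(t_1\cdots t_i)$. We show by induction that
$(K_\cY+\Theta)|_{\cY_i}=K_i+\Theta_i$, where $\Theta_i$ is effective and does not
contain $\eta$. This holds for $i=0$. On $\cY_i$, write $\prdiv(t_{i+1})=S+S'$,
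where $S$ is the prime divisor through $\eta$, and $S'\ge0$ does not contain
$\eta$. Then
\[
K_i+\Theta_i=\bigl(K_i-\prdiv(t_{i+1})\bigr)+S+(S'+\Theta_i).
\]
Since $S^\nu=\cY_{i+1}$, Theorem \ref{thm:kollar}(ii) gives the claim for $i+1$.
The case $i=d$ is the lemma.
\end{proof}

For a terminal boundary $B=\sum b_jS_j$, we write $\cB=\sum b_j\cS_j$, both on
$\cX$ and on $\cX_P$. Let $G(B)\subseteq X$ be the finite set consisting of $\eta$
and the generic points of the components of $B$.

\begin{lemma}[cf.\ {\cite[Proposition 4.1]{HMX13}}]\label{lem:sections}
Let $B$ be a terminal boundary, let $\cA$ be an ample $\QQ$-divisor on $\cX_P$ not
containing $\eta$, and put $\cD=K_{\cX_P}+\cB+\cA$. Let
$\psi\colon\cX_P\dashrightarrow\cY$ be a $\cD$-nonpositive map over $P$ that is a
local isomorphism at every point of $G(B)$. Define $Y$ as in Lemma
\ref{lem:adjunction}, and put $D=\cD|_X$ and $D_Y=(\psi_*\cD)|_Y$. Then
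\[
H^0(X,mD)=H^0(Y,mD_Y)
\]
inside $K(X)$, for all sufficiently divisible $m$.
\end{lemma}

\begin{proof}
On the normalized graph $\cW$ of $\psi$, write $p^*\cD=q^*\psi_*\cD+\cN$. The
divisor $\cN$ is effective, and it is zero near the points over $G(B)$. Let $W$ be
the normalization of the closure of $\eta$ in $\cW$. We obtain projective
birational morphisms $p\colon W\to X$ and $q\colon W\to Y$ with
\[
p^*D=q^*D_Y+N,\qquad N=\cN|_W\ge0.
\]
It suffices to prove that $N$ is $q$-exceptional.

Let $E\subset W$ be a prime divisor that is not $q$-exceptional. If $E$ is the
transform of a component of $B$, its generic point lies over $G(B)$, so
$\mult_EN=0$. Otherwise $a(E,X,B)\ge0$ by Theorem \ref{thm:kollar}(i). Replace
$\cA$ by a $\QQ$-linearly equivalent effective divisor that does not contain
$p(E)$; this leaves $\cN$ unchanged. Lemma \ref{lem:adjunction}, applied to
$\Theta=\psi_*(\cB+\cA)$, gives $D_Y=K_Y+\Theta_Y$ with $\Theta_Y\ge0$. Comparing
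the coefficients of $E$ in $K_W-p^*D=K_W-q^*D_Y-N$, we get
\[
0\le a(E,X,B)=a(E,X,B+\cA|_X)=-\mult_E\Theta_Y-\mult_EN.
\]
Hence $\mult_EN=0$ in this case too.
\end{proof}

The next proposition takes the place of a lifting theorem.

\begin{proposition}\label{prop:integral}
Let $B$ be a terminal boundary, $m$ a positive integer with $mB$ integral, and
$\cH$ an ample invertible sheaf on $\cX$. Put
$\cL=\omega_\cX^{\otimes m}(m\cB)\otimes\cH$, and let $L$ be its pullback to $X$.
Then every $s\in H^0(X,L)$ is integral over the image of
\[
\Gamma(\cX;\cL)\otimes_C\Lambda\longrightarrow\Gamma(X;L).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that $s$ vanishes at no point of $G(B)$.} We may
assume $s\ne0$. Suppose $s$ vanishes along a component $S_j$ of $B$, and write
$s=\sigma_js'$, where $\sigma_j$ is the canonical section of $\cO_X(S_j)$. Then
$s'$ is a section of the sheaf attached to the terminal boundary $B-\frac1mS_j$
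and the same $m$ and $\cH$. Since $\sigma_j$ comes from $\cX$, multiplying a
homogeneous integral equation for $s'$ by a power of $\sigma_j$ gives one for $s$.
We conclude by induction on the sum of the coefficients of $mB$.

\smallskip
\emph{Step 2: an MMP on $\cX$ does not modify $G(B)$.} Choose an ample
$\QQ$-divisor $\cA$ representing $\frac1m\cH$ that does not contain the image of
$\eta$, and put $\cD=K_\cX+\cB+\cA$. Let
\[
\cX=\cX_0\dashrightarrow\cX_1\dashrightarrow\cdots\dashrightarrow\cX_r
\]
be a sequence as in Theorem \ref{thm:bchm}(ii), with extremal contractions
$f_i\colon\cX_i\to\cZ_i$. If the sequence ends in a Mori fibration, call it $f_r$.
Since $C\to P$ is regular, base change to $P$ preserves normality and codimension.
So the maps $\psi_i\colon\cX_P\dashrightarrow(\cX_i)_P$ are $\cD$-nonpositive. We
claim that each $\psi_i$ is a local isomorphism at every point of $G(B)$, and that
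no $f_i$ is a Mori fibration.

Suppose $\psi_i$ has this property and $f_i$ is defined. Write
$f\colon\cY\to\cZ$ for the base change of $f_i$ to $P$, and define $Y$ and $D_Y$
as in Lemma \ref{lem:sections}. By that lemma and Step 1, a power of $s$ is a
section of a multiple of $D_Y$ that vanishes at no point of $G(B)$.

Let $g\in G(B)$, and let $F$ be an irreducible component through $g$ of the fiber
$f^{-1}(f(g))$. This fiber lies over a single point of $\Spec P$, so
$t_1,\dots,t_d$ vanish on $F$. Near $g$, the locus $V(t_1,\dots,t_d)\subseteq\cY$
is isomorphic to $X$. Hence $F$ lies in the closure of $\eta$, and this closure is
normal at $g$. The fiber of $Y\to\cZ$ over $f(g)$ therefore has a component $F'$
through $g$ that is finite and birational over $F$. Now $F'$ is a projective
variety over the residue field of $f(g)$, on which $-D_Y$ is ample and a multiple
of $D_Y$ has a nonzero section. So $\dim F=\dim F'=0$.

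Thus $f$ is quasi-finite at $g$, and $f_i$ is quasi-finite at the image $g'$ of
$g$. In particular $f_i$ is not a Mori fibration. By Zariski's main theorem, it is
an isomorphism over a neighborhood of $f_i(g')$. Hence
$\cX_i\dashrightarrow\cX_{i+1}$ is a local isomorphism at $g'$, and the claim
follows by induction.

\smallskip
\emph{Step 3: conclusion.} By Step 2, the divisor $\cD_\cY=\psi_{r*}\cD$ is
semi-ample on $\cY=(\cX_r)_P$, and Lemma \ref{lem:sections} applies to $\psi_r$.
Take $b$ sufficiently divisible. Generating sections of $bm\cD_\cY$ define a
proper morphism from $Y$ to a projective space over $P$. By Serre's finiteness
theorem for the direct image of $\cO_Y$, the restriction map
\[
\Gamma(\cY;bm\cD_\cY)\longrightarrow\Gamma(Y;bmD_Y)
\]
is finite. By nonpositivity and flat base change, its source is
$\Gamma(\cX;\cL^{\otimes b})\otimes_CP$. By Lemma \ref{lem:sections}, its target
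is $\Gamma(X;L^{\otimes b})$. Under these identifications it is the pullback map,
as one sees at $\eta$. Hence $s^b$, and with it $s$, is integral over the image.
\end{proof}

\begin{corollary}\label{cor:formal}
In Setup \ref{setup:formal}, let $B_1,\dots,B_n$ be terminal boundaries and
$A_1,\dots,A_n$ ample $\QQ$-divisors. Then the section ring of the divisors
$K_X+B_i+A_i$ is finitely generated over $\Lambda$.
\end{corollary}

\begin{proof}
Choose $b>0$ with all $bB_i$ and $bA_i$ integral, and apply Proposition
\ref{prop:approx} with $H_i=\cO_X(bA_i)$. Put
$\cL_i=\omega_\cX^{\otimes b}(b\cB_i)\otimes\cH_i$, with pullback $L_i$ to $X$. By
Theorem \ref{thm:bchm}(i), the image $\Gamma'$ of
$\Gamma(\cX;\cL_1,\dots,\cL_n)\otimes_C\Lambda$ in
$\Gamma=\Gamma(X;L_1,\dots,L_n)$ is finitely generated.

Let $u\in\NN^n$ be nonzero. The sheaf $\bigotimes\cL_i^{\otimes u_i}$ has the form
considered in Proposition \ref{prop:integral}, with $m=b\sum u_i$ and
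$B=\sum u_iB_i/\sum u_i$. So every element of $\Gamma$ of degree $u$ is integral
over $\Gamma'$. The degree zero part is finite over $\Lambda$. Therefore $\Gamma$
is integral over $\Gamma'$, and Lemma \ref{lem:integral} applies.
\end{proof}

\section{Finite generation for klt pairs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: reduction to terminal boundaries} (cf.\ \cite[Proposition
2.36]{KM98}). Take $f\colon X'\to X$ and $F$ as in Theorem \ref{thm:res}, with $V$
the support of $\sum\Delta_i$, and write $f^*(K_X+\Delta_i)=K_{X'}+\Delta_i'$. Let
$B=\sum b_jS_j$ be the coefficientwise maximum of $0,\Delta_1',\dots,\Delta_n'$.
Its coefficients lie in $[0,1)$.

If $B$ is not terminal, choose two components $S_j$ and $S_l$ that meet, with
$b_j+b_l\ge1$ maximal. Blow up $S_j\cap S_l$, and replace $B$ and the $\Delta_i'$
by their crepant pullbacks. We still have $B\ge\Delta_i'$. The new components have
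coefficient $b_j+b_l-1$, which is nonnegative and smaller than both $b_j$ and
$b_l$. The transforms of $S_j$ and $S_l$ are disjoint, and every new pair of
meeting components has a smaller sum. Denominators do not grow, so $B$ is terminal
after finitely many blowups. At each blowup we replace $F$ by a large multiple of
its pullback plus the exceptional divisor, so that $-F$ remains ample over $X$.

For small rational $\varepsilon>0$, the positive part $B_i$ of
$\Delta_i'+\varepsilon F$ is a terminal boundary, and $A_i'=f^*A_i-\varepsilon F$
is ample. The divisor $K_{X'}+B_i+A_i'$ is $f^*(K_X+\Delta_i+A_i)$ plus an
effective exceptional divisor, so the section ring is unchanged. We may thus
assume that $X$ is regular and that the $\Delta_i$ are terminal boundaries
supported on one snc divisor $S$.

\smallskip
\emph{Step 2: reduction to a power series ring.} By Lemma \ref{lem:local}, we may
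assume that $R$ is local, with residue field $\kappa$. Write
$\widehat R=\kappa[[x_1,\dots,x_e]]/I$. Choose a field $k$ containing both
$\kappa$ and $\CC$, and put $\Lambda=k[[x_1,\dots,x_e]]$ and
$R'=\Lambda/I\Lambda$. The map $R\to R'$ is flat and local, with closed fiber $k$.
By flat base change and faithful flatness, it suffices to prove finite generation
on each connected component of $X_{R'}$.

The fiber of $X_{R'}\to X$ over a point $x$ of the closed fiber of $X$ is the
regular scheme $\Spec(\kappa(x)\otimes_\kappa k)$. By \cite[Theorem 23.7]{Mat89},
$X_{R'}$ and the preimages of the strata of $S$ are regular along the closed
fiber, hence everywhere. So the $\Delta_i$ pull back to terminal boundaries on an
snc divisor.

The complex $\omega_R^\bullet\otimes_RR'$ is dualizing, because
\[
\mathbf{R}\mathrm{Hom}_{R'}(k,\omega_R^\bullet\otimes_RR')
=\mathbf{R}\mathrm{Hom}_R(\kappa,\omega_R^\bullet)\otimes_RR'
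\]
is a shift of $k$. It is therefore a shift of
$\mathbf{R}\mathrm{Hom}_\Lambda(R',\Lambda)$; see \cite[Chapter V, \S3]{Har66} for
both statements. Formula \eqref{eq:omega} commutes with flat base change, so
$\omega_X$ pulls back to the canonical sheaf of Setup \ref{setup:formal}.
Corollary \ref{cor:formal} now applies.
\end{proof}

The bigness hypothesis in Theorem \ref{thm:A} enters through a standard
perturbation, which is also used in \cite{LM}.

\begin{lemma}\label{lem:perturb}
Let $X$ be as in Theorem \ref{thm:B} and let $(X,\Delta)$ be klt. Suppose that
$cK_X+\Delta$ is $\QQ$-Cartier and big for some $c\in\QQ$. Then
$K_X+\Delta\sim_\QQ e(K_X+\Theta)+H$, where $e\in\QQ_{>0}$, the pair $(X,\Theta)$
is klt, and $H$ is ample.
\end{lemma}

\begin{proof}
Write $cK_X+\Delta\sim_\QQ H'+E$, with $H'$ ample and $E\ge0$. For small rational
$\varepsilon>0$, take $e=1-c\varepsilon$, $H=\varepsilon H'$, and
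$\Theta=((1-\varepsilon)\Delta+\varepsilon E)/e$. On a log resolution of
$(X,\Delta+E)$, the discrepancies of $(X,\Theta)$ tend to those of $(X,\Delta)$ as
$\varepsilon\to0$. So $(X,\Theta)$ is klt.
\end{proof}

\begin{remark}
By Lemma \ref{lem:perturb}, Theorem \ref{thm:B} remains true if some of the $A_i$
are only nef, provided that for those indices some $c_iK_X+\Delta_i$ is
$\QQ$-Cartier and big. This is the form given in \cite[Theorem B]{LM}.
\end{remark}

\part{The MMP with scaling over an algebraic space}\label{part:mmp}

In this part, $Z$ is an excellent Noetherian algebraic space over $\QQ$ with a
dualizing complex, and $X$ is normal, integral, and projective over $Z$. We fix an
\'etale surjection $\Spec R\to Z$. Then $X_R$ is a finite disjoint union of normal
integral projective $R$-schemes, and klt pairs pull back to klt pairs. Sections,
and the rings $\Gamma(X;L_1,\dots,L_n)$, are taken on $X_R$.

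\section{Nef cones, contractions, and flips}

\begin{lemma}[cf.\ \cite{HK00,BH06}]\label{lem:cones}
Let $L_1,\dots,L_n$ be $\QQ$-Cartier Weil divisors on $X$ such that $L(u_0)$ is
ample for some $u_0\in\RR^n_{\ge0}$. Suppose $\Gamma(X;L_1,\dots,L_n)$ is
generated by homogeneous elements $s_1,\dots,s_k$ of degrees $w_1,\dots,w_k$. Put
\[
\Sigma(X)=\{u\in\RR^n_{\ge0}\mid L(u)\text{ is nef}\}.
\]
\begin{enumerate}
\item $\Sigma(X)$ has nonempty interior, and $L(u)$ is ample for $u$ in the
interior.
\item $\Sigma(X)$ is an intersection of cones spanned by subsets of
$\{w_1,\dots,w_k\}$.
\item $L(u)$ is semi-ample for every rational $u\in\Sigma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since ampleness is open, we may assume that $u_0$ is an interior point of
$\Sigma(X)$. If $u$ is any interior point, then
$L(u)=L(u-\varepsilon u_0)+\varepsilon L(u_0)$ is nef plus ample. This gives (i).

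For $x\in X_R$, let $\Sigma_x$ be the cone spanned by the degrees of those $s_j$
whose zero divisor does not contain $x$. (We omit the $s_j$ that are zero on the
component of $x$.) Let $u\ge0$ be rational. A Cartier multiple $L(mu)$ is
generated at $x$ exactly when some monomial of degree $mu$ in the $s_j$ does not
vanish at $x$. This happens for some $m>0$ exactly when $u\in\Sigma_x$. So the
rational points of $\Sigma'=\bigcap_x\Sigma_x$ are those for which $L(u)$ is
semi-ample.

There are only finitely many distinct $\Sigma_x$, so $\Sigma'$ is a rational
polyhedral cone, and hence $\Sigma'\subseteq\Sigma(X)$. By (i), the rational
interior points of $\Sigma(X)$ lie in $\Sigma'$, and they are dense in
$\Sigma(X)$. Therefore $\Sigma'=\Sigma(X)$, which proves (ii) and (iii).
\end{proof}

\begin{definition}
An open set $\Omega\subseteq N^1(X)$ is a \textsl{region of finite generation} if
$\Gamma(X;L_1,\dots,L_n)$ is finitely generated for all $\QQ$-Cartier divisors
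$L_1,\dots,L_n$ with classes in $\Omega$.
\end{definition}

\begin{corollary}\label{cor:cones}
Let $\Omega$ be a region of finite generation. Near each point of
$\Omega\cap\Nef(X)$, the nef cone coincides with a rational polyhedral cone. Every
nef $\QQ$-Cartier divisor with class in $\Omega$ is semi-ample.
\end{corollary}

\begin{proof}
Choose $L_1,\dots,L_n$ with classes in $\Omega$ whose convex hull is a
neighborhood of the given nef class. This hull contains an ample class, so Lemma
\ref{lem:cones} applies after clearing denominators. The image of $\Sigma(X)$ in
$N^1(X)$ is the intersection of $\Nef(X)$ with the cone spanned by the $L_i$. This
proves the first assertion. For the second, include the given divisor among the
$L_i$.
\end{proof}

\begin{setup}\label{setup:step}
Let $X$ be $\QQ$-factorial, $(X,\Delta)$ a klt pair, and $A$ any $\QQ$-divisor.
Put $D_t=K_X+\Delta+tA$. Assume that $D_0$ is not nef but $D_t$ is nef for some
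$t>0$, and let $\lambda$ be the least such $t$. Assume that the class of
$D_\lambda$ lies in a region of finite generation $\Omega$.
\end{setup}

\begin{proposition}[cf.\ \cite{CL13}]\label{prop:contraction}
In Setup \ref{setup:step}, $\lambda$ is rational, and there is an extremal ray
$\RR_{\ge0}\gamma$ of $\NEbar(X)$ with $D_\lambda\cdot\gamma=0>D_0\cdot\gamma$.
For every such ray, the following hold.
\begin{enumerate}
\item There is a contraction $f\colon X\to Y$, with $Y$ projective over $Z$, that
contracts exactly the curves in the ray. It is not an isomorphism.
\item A $\QQ$-divisor $M$ is $\QQ$-linearly equivalent to a pullback from $Y$ if
$M\cdot\gamma=0$, and is $f$-ample if $M\cdot\gamma>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor:cones}, the nef cone is defined near $D_\lambda$ by an
irredundant system of inequalities $\gamma_1\ge0,\dots,\gamma_l\ge0$, where the
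$\gamma_j$ are rational linear forms vanishing at $D_\lambda$. By duality, the
$\gamma_j$ span precisely the extremal rays of $\NEbar(X)$ on which $D_\lambda$
vanishes. As $D_t$ is not nef for $t<\lambda$, one of them is negative on $D_0$.
Let $\gamma=\gamma_1$ be any such form. The equation $D_\lambda\cdot\gamma=0$
shows that $\lambda\in\QQ$.

By irredundancy, there is a $\QQ$-divisor $L$ with $L\cdot\gamma=0$ and
$L\cdot\gamma_j>0$ for $j>1$. Let $M\cdot\gamma=0$. For rational
$0<\delta'\ll\delta\ll1$, the divisors
\[
D_\lambda+\delta L\qquad\text{and}\qquad D_\lambda+\delta L+\delta'M
\]
are nef, have classes in $\Omega$, and vanish on $\NEbar(X)$ exactly along
$\RR_{\ge0}\gamma$. By Corollary \ref{cor:cones} they are semi-ample. They define
the same contraction $f$, which is not an isomorphism because they are not ample.
Both are pulled back from $Y$, so $M$ is too. If instead $M\cdot\gamma>0$, choose
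an ample $\QQ$-divisor $H$ with $(M-H)\cdot\gamma=0$. Then $M-H$ is a pullback, so
$M$ is $f$-ample.
\end{proof}

If the generic fiber of $f$ has positive dimension, then $f$ is a Mori fibration.
Otherwise $f$ is birational.

\begin{proposition}\label{prop:step}
Suppose the contraction $f$ of Proposition \ref{prop:contraction} is birational.
Then either its exceptional locus is a prime divisor, in which case we put $X'=Y$,
or $f$ is small and has a flip $X'\to Y$. Let $\varphi\colon X\dashrightarrow X'$
be the induced map.
\begin{enumerate}
\item $X'$ is $\QQ$-factorial. In the first case $\dim N^1(X')=\dim N^1(X)-1$. In
the second, $\varphi_*$ identifies $N^1(X)$ with $N^1(X')$.
\item On the normalized graph of $\varphi$ there is an effective divisor $N\neq0$
such that
\[
p^*D_t=q^*\varphi_*D_t+(1-t/\lambda)N\quad\text{for all }t.
\]
In particular, $(X',\varphi_*\Delta)$ is klt and $\varphi_*D_\lambda$ is nef.
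\item $X'$ has a region of finite generation that contains $\varphi_*D_t$ whenever
$t\le\lambda$ and $D_t\in\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:contraction}(ii), $f^*$ identifies $N^1(Y)$ with
$\gamma^\perp$. Note also that $D_t\cdot\gamma=(1-t/\lambda)D_0\cdot\gamma$.

Suppose there is an $f$-exceptional prime divisor $E$. No positive multiple of $E$
is $f$-generated, since $f_*\cO_X(mE)=\cO_Y$. So $E\cdot\gamma<0$, and $-E$ is
$f$-ample. Hence $E$ contains every positive-dimensional component of every fiber,
and it is the whole exceptional locus. For any $\QQ$-divisor $M$, put
$a=(M\cdot\gamma)/(E\cdot\gamma)$. Then $M-aE$ is a pullback, so $f_*M$ is
$\QQ$-Cartier and $M=f^*f_*M+aE$. This gives (i) and (ii). For (iii), take
\[
\Omega'=\{\alpha\in N^1(Y)\mid f^*\alpha+aE\in\Omega
\text{ for some }a\in\QQ_{\ge0}\}.
\]
This is a region of finite generation, because pulling back and adding nonnegative
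multiples of $E$ does not change section rings.

Now suppose $f$ is small. Apply Theorem \ref{thm:B}, \'etale locally on $Y$, to
$(X,\Delta)$ and the $f$-ample divisor $-\frac12D_0$. We find that for
sufficiently divisible $b$, the algebra
\[
\bigoplus_{m\ge0}f_*\cO_X(mbD_0)=\bigoplus_{m\ge0}\cO_Y(mb\,f_*D_0)
\]
is generated in degree one. Let $f'\colon X'\to Y$ be its $\Proj$. This is
projective and birational, and $X'$ is normal because the algebra is. We check
that $f'$ is small, as in \cite[Lemma 6.2]{KM98}. If $E$ were an $f'$-exceptional
prime divisor, then for $m\gg0$ we would have a strict inclusion
\[
\cO_Y(mb\,f_*D_0)=f'_*\cO_{X'}(m)\subsetneq f'_*\bigl(\cO_{X'}(m)(E)\bigr),
\]
since $\cO_{X'}(m)(E)$ is $f'$-generated. But the two sides agree in codimension
one and the left side is reflexive. So $f'$ is small, and
$\cO_{X'}(1)=\cO_{X'}(b\varphi_*D_0)$. Thus $f'$ is the flip of $f$. It is not an
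isomorphism, since otherwise $D_0$ would be a pullback from $Y$.

Every $\QQ$-divisor on $X$ has the form $M=aD_0+f^*M_Y$, where
$a=(M\cdot\gamma)/(D_0\cdot\gamma)$. Its transform is
$\varphi_*M=a\varphi_*D_0+f'^*M_Y$. Hence $X'$ is $\QQ$-factorial, and both
$N^1(X)$ and $N^1(X')$ are identified with $\RR\oplus N^1(Y)$. Moreover
$p^*M-q^*\varphi_*M=aN$, where $N=p^*D_0-q^*\varphi_*D_0$. We have $N\ge0$,
because $b\varphi_*D_0$ is generated over $Y$ by rational functions that are also
sections of $bD_0$. We have $N\ne0$, because $D_0$ is not nef over $Y$. This gives
(i) and (ii). For (iii), take $\varphi_*\Omega$; section rings are unchanged
because $\varphi$ is an isomorphism in codimension one.
\end{proof}

\section{Existence and termination}

Let $X$ be $\QQ$-factorial, $(X,\Delta)$ klt, and $A$ an ample $\QQ$-divisor. Put
\[
D_t=K_X+\Delta+tA,\qquad\mu=\inf\{t>0\mid D_t\text{ is big}\}.
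\]
Thus $K_X+\Delta$ is pseudoeffective if and only if $\mu=0$. Let $I=[0,\infty)$ if
$cK_X+\Delta$ is big for some $c\in\QQ$, and let $I=(0,\infty)$ otherwise. We
denote divisors and their birational transforms by the same letters.

The MMP with scaling of $A$ is the sequence
$X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ obtained as follows. Let
$\lambda_i$ be the least $t\ge0$ such that $D_t$ is nef on $X_i$. If
$\lambda_i=0$, stop. Otherwise contract a $D_0$-negative extremal ray on which
$D_{\lambda_i}$ vanishes. If this is a Mori fibration, stop; if not, pass to the
divisorial contraction or the flip. We set $\lambda_{-1}=\infty$.

\begin{theorem}\label{thm:mmp}
Every step of this program exists. The $X_i$ are $\QQ$-factorial, the pairs
$(X_i,\Delta)$ are klt, and the $\lambda_i$ are rational and nonincreasing. For
every choice of rays, the following hold.
\begin{enumerate}
\item $X\dashrightarrow X_i$ is $D_t$-nonpositive for $t\le\lambda_{i-1}$. The
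divisor $D_t$ is semi-ample on $X_i$ for rational
$t\in I\cap[\lambda_i,\lambda_{i-1}]$.
\item For each $a\in I$, only finitely many indices $i$ have $\lambda_i\ge a$. In
particular, the program is finite if some $cK_X+\Delta$ is big.
\item If $\mu>0$, the program ends with a Mori fibration, at the threshold $\mu$.
If $\mu=0$, no Mori fibration occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
First we find a region of finite generation $\Omega_0$ on $X$ that contains $D_t$
for all $t\in I$. If $I=(0,\infty)$, take the classes $\alpha$ with $\alpha-D_0$
ample. If $I=[0,\infty)$, apply Lemma \ref{lem:perturb} on each component of
$X_R$, and take the classes $\alpha$ such that $\alpha-e(K_X+\Theta)$ is ample on
each component. In both cases Theorem \ref{thm:B} gives the required finite
generation.

Now apply Propositions \ref{prop:contraction} and \ref{prop:step} repeatedly. At
stage $i$, we have a region of finite generation $\Omega_i$ on $X_i$ that contains
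$D_t$ for all $t\in I$ with $t\le\lambda_{i-1}$, and we have
$\lambda_i\le\lambda_{i-1}$. So if $\lambda_i>0$, we are again in Setup
\ref{setup:step}. This constructs the program. Together with Corollary
\ref{cor:cones}, it also proves (i).

For (ii), suppose the sequence is infinite and $\lambda_i\ge a$ for all $i$. Since
$N^1$ is finite-dimensional, all steps from some $X_j$ onward are flips. Choose
$\QQ$-divisors $L_1,\dots,L_n$ on $X_j$, with classes in $\Omega_j$, whose convex
hull contains $D_a$ and $D_{\lambda_j}$ in its interior. For $i\ge j$, this hull
is a neighborhood of the nef class $D_{\lambda_i}$ in $N^1(X_i)=N^1(X_j)$, so it
contains a class that is ample on $X_i$. Clear the denominators of
$L_1,\dots,L_n$. The ring $\Gamma(X_i;L_1,\dots,L_n)$ is then the same finitely
generated ring for all $i\ge j$.

By Lemma \ref{lem:cones}(ii), only finitely many cones occur as $\Sigma(X_i)$.
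Choose $j\le i<i'$ with $\Sigma(X_i)=\Sigma(X_{i'})$. By Lemma \ref{lem:cones}(i),
some $\QQ$-divisor is ample on both $X_i$ and $X_{i'}$. Both spaces are $\Proj_Z$
of its section algebra, so $X_i\dashrightarrow X_{i'}$ is an isomorphism. But by
Proposition \ref{prop:step}(ii), the pullbacks of $D_0$ from $X_i$ and $X_{i'}$ to
a common model differ by a nonzero effective divisor. This is a contradiction.

For (iii), take a rational $t>0$ in $[\lambda_i,\lambda_{i-1}]$. By (i), a
multiple of $D_t$ has a nonzero section on each component of $X_R$. So $D_{t'}$ is
big for $t'>t$. It follows that $\mu\le\lambda_i$ for all $i$. If $\mu>0$, the
program is therefore finite by (ii), and it cannot end with threshold $0$.
Conversely, suppose it ends with a Mori fibration on $X_i$. For $t<\lambda_i$, the
divisor $-D_t$ is ample on the generic fiber of this fibration. So no multiple of
$D_t$ has a nonzero section on $X_i$, nor on $X$ by (i). Hence $\mu=\lambda_i>0$.
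\end{proof}

We next extract models that do not depend on the choice of rays.

\begin{proposition}\label{prop:outputs}
Suppose $\lambda_i<\lambda_{i-1}$. There is a small birational contraction
$g\colon X_i\to\overline X_i$ with the following properties.
\begin{enumerate}
\item $D_0$ and $A$ are pulled back from $\overline X_i$. In particular
$(\overline X_i,\Delta)$ is klt.
\item $\overline X_i$ is the ample model of $D_t$ for all
$t\in(\lambda_i,\lambda_{i-1})$.
\item If $\lambda_i=0$, then $D_0$ is nef on $\overline X_i$. It is semi-ample if
$0\in I$.
\item If $\lambda_i>0$, then $D_{\lambda_i}$ is semi-ample on $\overline X_i$, and
$-D_0$ is ample for the contraction it defines. If $\lambda_i=\mu$, this
contraction has fibers of positive dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in(\lambda_i,\lambda_{i-1})$ be rational, and let $g$ be the contraction
defined by $D_t$ on $X_i$. For a curve $C$, the affine function
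$t\mapsto D_t\cdot C$ is nonnegative on this open interval. So it vanishes
everywhere or nowhere there, and $g$ is independent of $t$. Thus all these $D_t$
are pullbacks of ample divisors, and $D_0$ and $A$ are pullbacks.

Let $V\subseteq X_i$ be the open set on which $X_i\dashrightarrow X$ is an open
immersion. Its complement has codimension at least two. Since $A$ is ample on $X$,
sections of a multiple of $A$ on $X_i$ embed $V_R$ in a projective space. These
sections come from $\overline X_i$, so $g$ is quasi-finite on $V$. Hence $g$ is
birational and small, by Zariski's main theorem. Statements (i)--(iii), and the
semi-ampleness in (iv), now follow from Theorem \ref{thm:mmp}(i). Irrational
values of $t$ in (ii) are handled by convexity.

Over the target of the contraction in (iv), $D_{\lambda_i}$ is trivial and
$D_{\lambda_i+\varepsilon}$ is ample. So $A$ and $-D_0$ are ample over it.
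Finally, if $\mu>0$ then $D_\mu$ is not big, because bigness is an open condition.
\end{proof}

Let $r>\mu$. By Theorem \ref{thm:mmp}(ii) and (iii), there is an $i$ with
$\lambda_i<r\le\lambda_{i-1}$. Then $\overline X_i$ is the ample model of
$D_{r-\varepsilon}$ for all small $\varepsilon>0$, that is, the \textsl{$r$-th
output}. If the program is finite, take the first $i$ with $\lambda_i=\mu$. We
call this $\overline X_i$ the \textsl{final output}. It is the ample model of
$D_{\mu+\varepsilon}$ for all small $\varepsilon>0$. It is a minimal model if
$\mu=0$, and it carries the Mori fibration defined by $D_\mu$ if $\mu>0$.

\part{Formal schemes and analytic spaces}\label{part:other}

It remains to move the hypotheses of Theorem \ref{thm:A} to schemes over each
affinoid, and to glue the outputs.

\section{Algebraization}

We work in one of the categories (I)--(IV). For an affinoid $U$, let $R_U$ be its
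ring of functions. We use the following known facts.

\begin{theorem}\label{thm:gaga}\leavevmode
\begin{enumerate}
\item $R_U$ is quasi-excellent, and it has finite Krull dimension in cases
\textup{(II)--(IV)}. For an affinoid subdomain $V\subseteq U$, the map
$R_U\to R_V$ is flat.
\item Each projective $R_U$-scheme $Y$ has an analytification $Y^\an$ over $U$,
compatible with restriction to $V$. The natural map $h\colon Y^\an\to Y$ is flat,
and its image contains all closed points. The functor $h^*$ is an equivalence on
coherent sheaves and preserves their cohomology.
\item A proper space over $U$ with a relatively ample invertible sheaf is the
analytification of a projective $R_U$-scheme with an ample invertible sheaf.
\item Analytification preserves normality, regularity, and snc divisors.
\end{enumerate}
\end{theorem}

For cases (I)--(III$'$), these facts are collected in \cite[\S\S6.2--6.3 and
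Appendices B and C]{AT19}. See also \cite[III, \S5]{EGA} for formal schemes, where
analytification means completion, and \cite{Kie69,Duc09,Kop74,Con06,Poi10} for
non-Archimedean spaces. For case (IV), see \cite[Proposition 3.3.8]{Hub93} and
\cite[\S6]{Hub07}. In that case (iv) follows from the rigid case: the standard
charts of $Y^\an$ have the same $k$-affinoid algebras, and the properties in
question are defined through these algebras.

As for schemes, saying that $K_X$ is determined by $\omega_Z^\bullet$ means that
over each affinoid, $\cO_X(K_X)$ is the lowest cohomology sheaf of the complex
\eqref{eq:omega}. This is the formula for $\pi^!$ in the duality theories of
\cite{AJL99,RR70}, and for the analytified functor $\pi^!$ in the non-Archimedean
cases. For the dualizing complex obtained by embedding affinoids in polydiscs, it
gives the sheaf of top differential forms on the smooth locus of $X$.

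\begin{lemma}\label{lem:algebraize}
In the situation of Theorem \ref{thm:A}, let $U\subseteq Z$ be an affinoid
subdomain. Then $R_U$ is excellent and has a dualizing complex. The space
$\pi^{-1}(U)$ is the analytification of a normal $\QQ$-factorial projective
$R_U$-scheme $X_U^\al$. On this scheme, $A$ algebraizes to an ample divisor, $K_X$
to the canonical divisor, and $\Delta$ to a klt boundary.
\end{lemma}

\begin{proof}
Theorem \ref{thm:gaga}(ii) and (iii) algebraize $\pi^{-1}(U)$, $A$, and $\Delta$.
Normality descends along the flat map $h$, and $\QQ$-factoriality is a hypothesis.

Put $M=\mathbf{R}\Gamma(U,\omega_Z^\bullet)$. The complex $\omega_Z^\bullet$ is
bounded below with coherent cohomology. By Theorem \ref{thm:gaga}(ii) for
$Y=\Spec R_U$, the cohomology modules of $M$ are finite, and
$h^*M\to\omega_Z^\bullet|_U$ is an isomorphism. In case (I), the definition of a
$c$-dualizing complex \cite[Definition 2.5.1]{AJL99} gives that $M$ has finite
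injective dimension and $\mathbf{R}\mathrm{Hom}(M,M)=R_U$. In the other cases, $M$
is dualizing at each maximal ideal, because this property descends along the flat
local maps to the local rings of $U$. Since $R_U$ has finite dimension, $M$ is
then dualizing by \cite[Chapter V, Proposition 8.2]{Har66} and
\cite[\S3.1]{Con00}. In particular $R_U$ is universally catenary, hence excellent.
Formula \eqref{eq:omega} commutes with the flat pullback $h^*$. So
$\omega_{Y^\an}=h^*\omega_Y$ for every normal projective $R_U$-scheme $Y$.

Finally, let $f\colon Y\to X_U^\al$ be a log resolution of the pair, and write
$K_Y+\Delta_Y\sim_\QQ f^*(K_X+\Delta)$ with $f_*\Delta_Y=\Delta$. In every
category these conditions determine $\Delta_Y$, since a $\QQ$-linearly trivial
exceptional divisor over a normal space is zero. By the previous paragraph and
Theorem \ref{thm:gaga}(iv), they are preserved by analytification. So the
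coefficients of $-\Delta_Y$ are discrepancies of $(X,\Delta)$ over $U$, and they
exceed $-1$. The algebraized pair is then klt by Theorem \ref{thm:kollar}(i).
\end{proof}

\section{Gluing (Proof of Theorem \texorpdfstring{\ref{thm:A}}{A})}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In case (0), apply Theorem \ref{thm:mmp} and Proposition \ref{prop:outputs} over
$Z$ itself. Bigness and pseudoeffectivity are conditions on the generic fiber. So
they hold over an affinoid $U$ with $\pi^{-1}(U)\ne\emptyset$ if and only if they
hold over $Z$. Statements (1)--(3) thus follow from Theorem \ref{thm:mmp}(ii) and
(iii).

In the other cases, Lemma \ref{lem:algebraize} lets us apply Part \ref{part:mmp}
to each connected component of each $X_U^\al$. This gives the program over every
affinoid $U$, and Theorem \ref{thm:mmp}(ii) gives (1).

Let $V\subseteq U$ be affinoid subdomains, so that $X_V^\al$ is a flat base change
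of $X_U^\al$. Stein factorization commutes with flat base change. Hence the
generic fiber of the Stein factorization of a component of $X_V^\al$ arises, by a
field extension, from that of the component of $X_U^\al$ it dominates. The two
components therefore have the same threshold $\mu$. Since $X$ is connected, $\mu$
is the same for all affinoids and all components.

The ample model of $D_t$ over $U$ pulls back to the ample model over $V$. Indeed,
by flat base change its pullback is $\Proj$ of the section ring of $D_t$ on
$X_V^\al$, so it is normal. The remaining conditions concern codimension,
effectivity, and ampleness, and flat base change preserves these.

Now fix $r>\mu$ and two affinoids $U$ and $U'$. Over any affinoid
$V\subseteq U\cap U'$, their $r$-th outputs are both the ample model of
$D_{r-\varepsilon}$ for small $\varepsilon$. They are thus identified by a unique
isomorphism compatible with the maps from $X$. Uniqueness gives the cocycle
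condition. So the analytified outputs glue to a space over $Z$, and their graphs
glue to a meromorphic map from $X$. (In case (II), affinoids are compact sets. An
output over $U$ is represented over an open neighborhood of $U$. It remains an
output there, because ampleness, semi-ampleness, and nonpositivity need to be
checked for only finitely many $t$, by convexity. We may therefore argue with open
sets.) This proves that the program exists over $Z$.

Under the hypothesis of (2), the program is finite over each $U_j$. Under the
hypothesis of (3), we have $\mu>0$, and it is finite over every affinoid by
Theorem \ref{thm:mmp}(iii). In both cases the final outputs are the ample models
of $D_{\mu+\varepsilon}$ for small $\varepsilon$. They glue in the same way, to a
meromorphic map $X\dashrightarrow X_m$ over $Z$. Let $\Delta_m$ be the transform
of $\Delta$. By Proposition \ref{prop:outputs}, over each of these affinoids $X_m$
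is the analytification of a minimal model if $\mu=0$, and of a Mori fibration if
$\mu>0$. This proves (2) and (3).
\end{proof}

\end{document}
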